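\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{indentfirst}
\parskip=\medskipamount
\numberwithin{equation}{section}
\def\gkk{g^{(1)}_{\rm KK}}

\begin{document}

\begin{center}
{\Large\bf Kaluza-Klein gluon searches using a unitarity dip in top-pair production at the Large Hadron Collider}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study a Kaluza-Klein (KK) gluon which couples only to the third generation quarks. We show that it changes the process $q\bar q\to t\bar t$ by a factor of order one near its mass, although it has no tree-level coupling to the light quark $q$. The effect is a destructive interference fixed by unitarity. It implies a sum rule for polarized top quarks, and a lower bound on the statistical significance which depends neither on the light-quark coupling nor on the $b$-quark density. These results are derived at leading order in $\alpha_s$ and in the width. We evaluate them at the parton level with published luminosities, an assumed efficiency and mass resolution, and statistical errors only. Two scenarios which reach $3.1\sigma$ and $0.9\sigma$ at 1~TeV in the three-$b$-jet channel give about $24\sigma$ and $9\sigma$ at 1.3~TeV for the same 100~fb$^{-1}$. For 3000~fb$^{-1}$ their lower bounds exceed $5\sigma$ at 2~TeV and $2\sigma$ at 3~TeV. For the strongly coupled top-philic octet of four-top searches, the estimated $5\sigma$ reach is 4~TeV.
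\end{abstract}

\tableofcontents

\section{Introduction}

A warped extra dimension, introduced by Randall and Sundrum (RS) \cite{RS}, gives a geometrical origin to the ratio of the electroweak and Planck scales. When the Standard Model (SM) fields live in the bulk \cite{DHR,GhPo}, the gluon has a tower of Kaluza-Klein (KK) excitations. The lightest one, $\gkk$, couples most strongly to the third generation. It is a natural target for the Large Hadron Collider (LHC).

The standard search uses $q\bar q\to\gkk\to t\bar t$ \cite{Agashe,Lillie}, and CMS now excludes masses up to 5.5~TeV \cite{CMStt}. This limit assumes a sizable coupling to the light quarks. That coupling depends on the localization of these quarks and can vanish.

For the vanishing case, Arai, Cho and Smolek proposed the process $pp\to3b$ \cite{ACS}, extending a study of the $b\bar b$ final state \cite{ACSY}. They considered four sets of couplings. With 100~fb$^{-1}$ they found a $5\sigma$ reach of 2.5 and 2~TeV in the two sets where the right-handed bottom quark couples strongly. In the other two sets the significance was $3.1\sigma$ and $0.9\sigma$ at 1~TeV.

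Later work has also concentrated on associated and pair production. ATLAS has searched the multi-$b$ final state \cite{ATLASb}. Four-top data constrain top-philic vector octets \cite{DFM,Cao,CMS4t}, with mass limits of order 2~TeV or below. A boosted four-top strategy is projected to reach about 2.1~TeV for scalar octets \cite{Boost}. Inclusive $t\bar t$ production has been studied at tree level for third-generation colorons \cite{Baker}, and with a resummed self-energy for broad KK gluons \cite{EMQR}. In these treatments the light-quark signal disappears together with the light-quark coupling.

The purpose of this paper is to show that it does not disappear. QCD produces third generation pairs from $q\bar q$ in exactly the partial wave of the KK gluon, and these pairs rescatter through the resonance. We derive the resulting line shape (\ref{F}), the sum rule (\ref{sumrule}), and the lower bounds (\ref{bound1}) and (\ref{bound2}) on the significance.

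The mechanism itself is old. It is the antiresonance of Fano \cite{Fano} and follows from Watson's theorem \cite{Watson}, and an analogous mixing occurs between the photon and the $\rho$ meson \cite{JS}. Dips at hadron colliders were discussed in Refs.~\cite{DSW,BK}. The closest work is that of Djouadi and Ellis \cite{DE}, who point out that unitarity fixes the phase and produces a Fano zero for a pseudoscalar in $gg\to A\to t\bar t$. Top polarization as a probe of the KK gluon was proposed in Refs.~\cite{Agashe,Lillie}. To our knowledge, the multichannel line shape of the KK gluon, the sum rule and the bounds are new.

In Sec.~2 we describe the model and obtain the amplitude. The sum rule and the bounds are derived in Sec.~3 and evaluated in Sec.~4. We summarize in Sec.~5.

\section{Model}

After integration over the fifth dimension, the gluon $A^a_\mu$ and its first excitation $G^a_\mu$, of mass $M$, couple to the chiral quarks $\psi_i$ through
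\begin{equation}
{\cal L}_{\rm int}=g_4\sum_i\bar\psi_i\gamma^\mu T^a\left(A^a_\mu+\kappa_iG^a_\mu\right)\psi_i ,
\qquad \kappa_i=\frac{g_i^{(1)}}{g_4},
\end{equation}
where $g_4^2=4\pi\alpha_s$. Orthogonality of the mode functions forbids a tree-level $\gkk$-$g$-$g$ vertex \cite{GhPo,Allanach}. We assume flavor-diagonal couplings and decays into SM particles only, and we neglect $m_t^2/M^2$. We consider the following values of $(\kappa_{t_L},\kappa_{b_L},\kappa_{t_R},\kappa_{b_R})$:
\begin{eqnarray}
&&(1):\ (4,4,4,4),\qquad (2):\ (1,1,4,4),\nonumber\\
&&(3):\ (1,1,4,1),\qquad (4):\ (1,1,4,0),\qquad (5):\ (\kappa,0,\kappa,0).
\end{eqnarray}
The light-quark couplings vanish at tree level. Scenarios (1)--(4) are those of Ref.~\cite{ACS}. Scenario (5) is the simplified top-philic octet of Ref.~\cite{DFM}. With sums over the third generation, we define
\begin{equation}
\Sigma_1=\sum_i\kappa_i,\qquad \Sigma_2=\sum_i\kappa_i^2,\qquad
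\eta=\frac{\alpha_s}{12},\qquad \gamma=\frac{\Gamma}{M}=\eta\Sigma_2 ,
\end{equation}
where $\Gamma$ is the width.

Let $m$ be the invariant mass of the quark pair. We expand in $\alpha_s$ at fixed $\kappa_i$ and fixed
\begin{equation}
x=\frac{m^2-M^2}{\gamma m^2}\simeq\frac{2(m-M)}{\Gamma}.
\end{equation}
In this region the resonant propagator is enhanced by $1/\gamma\sim1/\alpha_s$. A resonant diagram with a one-loop production vertex is therefore of the same order as the QCD tree diagram. Non-resonant loops, exchange of higher KK modes, and corrections to vertices already present at tree level are of higher order.

At one loop, the only contribution to the light-quark vertex which has a cut at $m=M$ is the transition $g^*\to\gkk$ through third generation quarks. Indeed, a cut through two gluons or two light quarks needs a vertex which is absent at tree level, and cuts through KK states are closed.

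One massless chiral quark gives the standard vacuum polarization
\begin{equation}
\Pi(m^2)=\frac{\eta}{\pi}\left(\ln\frac{\mu^2}{m^2}+\frac53\right)+i\eta
\end{equation}
in the $\overline{\rm MS}$ scheme. With the quark loops included, the inverse transverse propagator in the basis $(A,G)$ is
\begin{equation}
D^{-1}=\begin{pmatrix} m^2(1+12\Pi)& m^2\Sigma_1\Pi\\ m^2\Sigma_1\Pi& m^2(1+\Sigma_2\Pi)-M^2\end{pmatrix}.
\end{equation}
The annihilation amplitude $\psi_i\bar\psi_i\to\psi_j\bar\psi_j$, divided by its tree-level QCD value, is $F_{ij}=m^2(1,\kappa_i)D(1,\kappa_j)^T$. Inverting the matrix and writing $\tilde\Pi=\Pi/(1+12\Pi)$, we find
\begin{equation}
F_{ij}=\frac{1}{1+12\Pi}+
\frac{m^2(\kappa_i-\Sigma_1\tilde\Pi)(\kappa_j-\Sigma_1\tilde\Pi)}
{m^2-M^2+m^2\Pi\,(\Sigma_2-\Sigma_1^2\tilde\Pi)} .
\end{equation}
The real part of the loop renormalizes $M$ and replaces $\kappa_i$ by $\hat\kappa_i=\kappa_i-\Sigma_1{\rm Re}\,\Pi(M^2)$. For a top quark of chirality $j=L,R$, the leading order is then
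\begin{equation}
F_{ij}=1+a_j\,\frac{\xi_i-i}{x+i},\qquad
|F_{ij}|^2=\frac{(x+a_j\xi_i)^2+(1-a_j)^2}{1+x^2},
\label{F}
\end{equation}
where
\begin{equation}
a_j=\frac{\kappa_{t_j}\Sigma_1}{\Sigma_2},\qquad \xi_i=\frac{\hat\kappa_i}{\eta\Sigma_1}.
\end{equation}
A tree-level calculation with a Breit-Wigner propagator has $\xi_i$ in place of $\xi_i-i$.

The real number $\xi_i$ of a light quark depends on the ultraviolet theory. If $\kappa_i$ vanishes at the scale $\mu$, the quark loops give $\xi_i\simeq-0.5$ for $\mu=M$ and $\xi_i\simeq-2$ for $\mu=10M$. Loops of KK states add further real terms. We therefore leave $\xi_i$ arbitrary.

The imaginary part cannot be adjusted, as the following independent argument shows. In the color-octet $J=1$ wave, the third generation pairs scatter with
\begin{equation}
{\cal S}_{jl}=\delta_{jl}-\frac{2i\,\kappa_j\kappa_l}{\Sigma_2\,(x+i)} .
\end{equation}
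One-gluon annihilation of a light pair feeds this wave only. Since the light channel is weakly coupled, unitarity requires $F={\cal S}F^*$. Write $F_j=1+\lambda\kappa_j/(x+i)$ with an unknown complex $\lambda$. Contraction with $\kappa_j$ gives $(x+i)\,\kappa\cdot F=(x-i)\,\kappa\cdot F^*$, so that $\Sigma_1(x+i)+\lambda\Sigma_2$ is real. Hence ${\rm Im}\,\lambda=-\Sigma_1/\Sigma_2$, in agreement with (\ref{F}).

In scenarios (1) and (5) we have $a_L=a_R=1$. The cross section from a light quark then vanishes at $x=-\xi_i$, whatever the value of $\xi_i$. In scenario (4) we have $a_R=4/3$ and $a_L=1/3$. For $\xi_i=0$ the cross section at $m=M$ is then $5/18$ of its QCD value.

\section{Signal and Significance}

We use $t\bar t$ events in which one top quark decays leptonically. Let $c$ be the cosine of the scattering angle in the $t\bar t$ frame. Let $z$ be the cosine of the lepton angle in the rest frame of its parent, measured from the direction of flight of the parent.
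\begin{description}
\item[Selection criterion] A lepton+jets event is kept if $|c|<c_0=0.7$, and its values of $m$ and $z$ are recorded.
\end{description}

At collider energy $\sqrt s$, the QCD cross section is \cite{Combridge}
\begin{equation}
\frac{d\sigma}{dm\,dc}=\frac{2\pi\alpha_s^2}{ms}\,(1+c^2)
\left[\frac{L_q}{9}+L_g\,\frac{7+9c^2}{96(1-c^2)}\right].
\end{equation}
Here $L_q=\sum_q(q\otimes\bar q+\bar q\otimes q)$ and $L_g=g\otimes g$ are the parton luminosities at $m^2/s$. We denote by $\sigma_q$ the $q\bar q$ part of $d\sigma/dm$ after the cut, and by $f$ its share of the total. With $R=L_g/L_q$, integration gives
\begin{equation}
\sigma_q=0.181\,\frac{2\pi\alpha_s^2}{ms}L_q,\qquad f=\frac{1}{1+1.06R}.
\label{sq}
\end{equation}
At leading order in the width, both are evaluated at $m=M$.

The one-loop process $gg\to\gkk$ \cite{Allanach}, which is allowed for a color octet \cite{LY}, belongs to the same order. It does not interfere with the continuum. The tree amplitude for $gg\to t\bar t$ with massless quarks needs opposite gluon helicities, hence $|J_z|=2$, which a spin-one state cannot have. This process therefore adds a non-negative term proportional to $\kappa_{t_j}^2/(1+x^2)$.

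We write the change of $d\sigma/dm$ for top chirality $j$ as $\sigma_q\Delta_j/2$. Each chiral annihilation channel has the angular distribution $(1\pm c)^2$, and the two signs have equal acceptance. We can thus average (\ref{F}) over the initial flavors and chiralities, weighted by their luminosities. This gives
\begin{equation}
\Delta_j=\frac{u_j+2a_j\bar\xi\,x}{1+x^2},\qquad
u_j=a_j^2\,(1+v+\bar\xi^{\,2})-2a_j .
\label{Delta}
\end{equation}
Here $\bar\xi$ is the mean of $\xi_i$, and $v\ge0$ is its variance plus the gluon-fusion term $v_g$. If $r\ll1$ is the $b\bar b$ share of $L_q$ and the light couplings are universal, then
\begin{equation}
v\simeq\frac{r\,(\kappa_{b_L}^2+\kappa_{b_R}^2)}{2\,(\eta\Sigma_1)^2}+v_g .
\label{v}
\end{equation}

The quark-loop part of $v_g$ follows from the one-loop vertex $g^*\to gg$ \cite{BDDK}. Put $\zeta=(1+c)/2$, and normalize the tree amplitudes for $g^*\to q\bar q$ to $\zeta$ and $1-\zeta$, with color sum 1. Then $n_f$ massless flavors give the modulus $g_4^2n_f\sqrt{\zeta(1-\zeta)}/48\pi^2$ for each of the two equal-helicity states, with color sum 6. For the KK gluon, $n_f$ is replaced by $\Sigma_1/2$. The axial part is symmetric in color and vanishes by the Landau-Yang argument. Including a factor $1/2$ for identical gluons,
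\begin{equation}
\frac{\Gamma(gg)}{\Gamma(q\bar q)|_{\kappa_q=1}}
=\frac{\frac12\cdot6\cdot2\cdot\frac16}{2/3}\left(\frac{\eta\Sigma_1}{2\pi}\right)^2
=\frac{3(\eta\Sigma_1)^2}{8\pi^2}.
\end{equation}
The spin, color and symmetry factors of the $gg$ and $q\bar q$ initial states are in the ratio $9/32$. The acceptances of the distributions $1-c^2$ and $1+c^2$ are in the ratio $2(3-c_0^2)/(3+c_0^2)=1.44$. Hence
\begin{equation}
v_g=\frac{3}{8\pi^2}\cdot\frac{9}{32}\cdot1.44\,R\simeq0.015\,R .
\end{equation}

Equation (\ref{Delta}) shows that $b\bar b$ fusion can fill the dip in the total rate. It cannot do so for both chiralities unless they couple equally or one of them decouples. Let $k=\kappa_{t_L}/\kappa_{t_R}=a_L/a_R$. All terms proportional to $a_j^2$ cancel in the combination
\begin{equation}
u_L-k^2u_R=-2a_L(1-k).
\label{comb}
\end{equation}
Let $\delta\sigma_j$ be the excess cross section in a window symmetric about $M$, wide compared with $\Gamma$ and narrow compared with $M$. The term odd in $x$ drops out, and $\int dm/(1+x^2)=\pi\Gamma/2$. We obtain the sum rule
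\begin{equation}
\delta\sigma_L-k^2\,\delta\sigma_R=-\frac{\pi\alpha_s}{24}\,\Sigma_1\,\kappa_{t_L}(1-k)\,M\sigma_q .
\label{sumrule}
\end{equation}
The right-hand side contains neither $\bar\xi$ nor $v$. A tree-level calculation would give zero.

We now turn to the significance. The lepton distribution is $(1+z)/2$ for $j=R$ and $(1-z)/2$ for $j=L$, for either lepton charge \cite{JK}. The QCD background is unpolarized. For an integrated luminosity ${\cal L}$ and a constant efficiency $\varepsilon$, the event densities in $(m,z)$ are
\begin{equation}
n_B=\frac{\varepsilon{\cal L}\sigma_q}{2f},\qquad
n_S=\frac{\varepsilon{\cal L}\sigma_q}{4}\left[\Delta_R(1+z)+\Delta_L(1-z)\right].
\end{equation}
If events are counted with a weight $W(m,z)$, the expected excess is $S=\int Wn_S$ and the background variance is $B=\int W^2n_B$. An ordinary cut corresponds to $W=0$ or 1. By the Cauchy-Schwarz inequality, $S/\sqrt B$ is largest for $W=n_S/n_B$. We call this largest value $Z$. Integration over $z$ gives
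\begin{equation}
Z^2=\varepsilon{\cal L}f\sigma_q\int dm\,\|\Delta\|^2,\qquad
\|\Delta\|^2\equiv\frac{\Delta_R^2+\Delta_R\Delta_L+\Delta_L^2}{3}.
\end{equation}

We include a Gaussian mass resolution $\delta\cdot M$ with $\delta\ll1$, which is $2\delta/\gamma$ in the variable $x$. The Fourier transforms of $1/(1+x^2)$ and $x/(1+x^2)$ are $\pi e^{-|p|}$ and $-i\pi\,{\rm sgn}(p)\,e^{-|p|}$. By Parseval's theorem, the two smeared shapes are orthogonal and have the same squared norm $\pi\rho/2$, where
\begin{equation}
\rho=2\int_0^\infty dp\;e^{-2p-4\delta^2p^2/\gamma^2}\ \ge\ \frac{2}{1+\sqrt{1+8\delta^2/\gamma^2}} .
\label{rho}
\end{equation}
The last step uses $e^{y^2}\int_y^\infty e^{-t^2}dt>1/(y+\sqrt{y^2+2})$ \cite{AS} with $y=\gamma/2\delta$. We arrive at
\begin{equation}
Z^2=N\left(\|u\|^2+4\bar\xi^{\,2}\|a\|^2\right),\qquad
N=\frac{\pi}{4}\,\varepsilon{\cal L}f\sigma_q\Gamma\rho .
\label{Z}
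\end{equation}

Two lower bounds follow. For the first, let $a^2$ denote the vector $(a_R^2,a_L^2)$ and put $u^{(0)}=(1+v)a^2-2a$, so that $u=u^{(0)}+\bar\xi^{\,2}a^2$. Expanding (\ref{Z}), we have
\begin{equation}
\frac{Z^2}{N}=\|u^{(0)}\|^2+\bar\xi^{\,2}\left[\|2a-a^2\|^2+(1+2v)\|a^2\|^2\right]+\bar\xi^{\,4}\|a^2\|^2 .
\end{equation}
Every term is non-negative. Therefore, for any $\bar\xi$,
\begin{equation}
Z\ \ge\ \sqrt N\;\|(1+v)a^2-2a\| .
\label{bound1}
\end{equation}
A common shift of all $\xi_i$, which is the ambiguity of the gluon mixing, does not change $v$. In scenario (5) all five initial flavors have the same $\xi_i$. Thus $v=v_g$, and the bound reads $Z\ge(1-v_g)\sqrt N$.

For the second bound, put $U=(u_R+u_L)/2$ and $P=(u_R-u_L)/2$, so that $\|u\|^2=U^2+P^2/3$. The Cauchy-Schwarz inequality gives
\begin{equation}
(u_L-k^2u_R)^2=\left[(1-k^2)U-(1+k^2)P\right]^2\le4(1+k^2+k^4)\,\|u\|^2 .
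\end{equation}
Together with (\ref{comb}) and (\ref{Z}), this implies for any $\bar\xi$ and any $v$ that
\begin{equation}
Z\ \ge\ \sqrt N\,\frac{|a_L(1-k)|}{\sqrt{1+k^2+k^4}} .
\label{bound2}
\end{equation}
This value is obtained with one fixed weight, the smeared Lorentzian multiplied by $3(1+k^2)z-(1-k^2)$. No knowledge of $\bar\xi$ or $v$ is needed. In particular, the bound allows for non-universal light couplings and for KK loops in $v_g$.

In scenarios (2)--(4) we have $k=1/4$ and $Z\ge0.726\,a_L\sqrt N$. The constant cannot be improved, since in scenario (4) equality holds at $\bar\xi=0$ and $v\simeq0.65$. In scenario (1) we have $k=1$ and the bound is empty. There the signal (\ref{Delta}) indeed vanishes at $\bar\xi=0$, $v=1$.

\section{Numerical Analysis}

We evaluate these formulas for $\sqrt s=14$~TeV. No events are simulated, and all numbers follow by arithmetic from published inputs. We take $\alpha_s=0.08$ and use the right-hand side of (\ref{rho}) for $\rho$. We assume $\delta=0.08$ and $\varepsilon=0.1$, where $\varepsilon$ includes the lepton+jets branching ratio of about 0.3.

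The luminosities are collected in Tab.~\ref{inputs}. Its first row uses Ref.~\cite{Fr}, which lists $C_{q\bar q}=(4\pi^2/9)L_{q\bar q}$ and $C_{gg}=(\pi^2/8)L_g$ for a mass of 750~GeV at 8~TeV. The values are 158, 89, 7.2, 2.7 and 1.07 for $u,d,s,c,b$, and 174 for gluons. At a fixed factorization scale the luminosities depend only on $m^2/s$. These values therefore apply to $M=1.31$~TeV at 14~TeV, with the scale $0.57M$. They give $r=4.1\times10^{-3}$.

For the other rows we use the leading-order cross sections of a narrow $Z'$ in Table~V of Ref.~\cite{HJ}. Its branching ratios into $u,d,t,b$ pairs are $\frac13,\frac16,\frac13,\frac16$, so that
\begin{equation}
\sigma(pp\to Z'\to t\bar t)=\frac{4\pi^2}{27s}\,\frac{\Gamma_{Z'}}{M_{Z'}}\left(L_{u\bar u}+\tfrac12L_{d\bar d}\right).
\end{equation}
We remove the off-shell tail by forming $2\sigma_{1\%}-\sigma_{2\%}/2$ from the entries for 1\% and 2\% widths. We then use the bracket in place of $L_q$, which underestimates it.

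For $L_g$ we attribute the whole leading-order $t\bar t$ spectrum of Ref.~\cite{FPY} to gluon fusion. This spectrum is 3.50~fb/GeV at 1.5~TeV and 0.0204~fb/GeV at 3~TeV. The total $gg\to t\bar t$ cross sections \cite{Combridge} at these masses are 0.908 and 1.339 in units of $\pi\alpha_s^2/m^2$, which gives $L_g=72$ and 0.57. We interpolate $R$ as a power of $M$ between the two points, and neglect its further decrease above 3~TeV.

\begin{table}[htb]
\centering
\begin{tabular}{ccccccc}
\hline
$M$ [TeV]&$\sigma_{1\%}$ [fb]&$\sigma_{2\%}$ [fb]&$L_q$&$R$&$\sigma_q$ [fb/TeV]&$f$\\
\hline\hline
1.31&--&--&58.8&2.40&648&0.282\\
1.5&675&1370&22.9&3.16&221&0.230\\
2.0&178&360&6.06&1.86&43.8&0.336\\
2.5&54.4&112&1.82&1.23&10.5&0.434\\
3.0&19.3&39.5&0.649&0.88&3.13&0.517\\
4.0&2.66&5.76&0.084&0.88&0.304&0.517\\
\hline
\end{tabular}
\caption{The $Z'$ cross sections of Ref.~\cite{HJ}, the parton luminosities, and the quantities in (\ref{sq}).}
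\label{inputs}
\end{table}

In Tab.~\ref{low} we show the bound (\ref{bound1}) at 1.31~TeV, where $r$ is available. Scenarios (3) and (4), which are below $5\sigma$ in the $3b$ channel already at 1~TeV, are well above it. For scenarios (1) and (2), logarithmic interpolation of the $3b$ results gives about 77 and 47, roughly half of our values. In these two scenarios the gain comes from ordinary $b\bar b$ fusion. Scenario (1) is so broad that its entry is only indicative.

\begin{table}[htb]
\centering
\begin{tabular}{cccccccc}
\hline
Scenario&$\gamma$&$a_R$&$a_L$&$v$&$t\bar t$&$3b$ \cite{ACS}&$3b$ \cite{ACS}\\
&&&&&1.31 TeV&1.0 TeV&1.5 TeV\\
\hline\hline
(1)&0.427&1&1&5.8&130&206&43\\
(2)&0.227&20/17&5/17&7.9&110&120&27\\
(3)&0.127&28/19&7/19&1.9&24&3.1&--\\
(4)&0.120&4/3&1/3&1.3&9&0.9&--\\
\hline
\end{tabular}
\caption{The significance $S/\sqrt B$ for 100~fb$^{-1}$. The $t\bar t$ column is the parton-level bound (\ref{bound1}). The $3b$ columns include a detector simulation.}
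\label{low}
\end{table}

The unitarity term matters already at this mass. In scenario (4) the excess at the peak is $U=0.53$ for $\bar\xi=0$, while the tree-level value is 1.22. In general $U=\frac{17}{18}(1+v)-\frac53$, so the bump turns into a dip for $v<13/17$, or $r\lesssim2.3\times10^{-3}$. The 13~TeV entries of Ref.~\cite{Fr} give $r=8.4\times10^{-3}$ at $M=0.81$~TeV. Extrapolation from the two values of $r$ suggests that the sign changes somewhat below 2~TeV. A search in the mass spectrum alone can be blind there, while (\ref{bound2}) continues to hold.

In Tab.~\ref{high} we show the bounds for 3000~fb$^{-1}$, none of which requires the $b$-quark density. As an example, scenario (4) at 2~TeV has $\Gamma=0.24$~TeV, $\rho=0.638$ and $N=531$, so that $Z\ge0.242\sqrt N=5.6$. At the same luminosity, the $3b$ result for this scenario scales to $4.9\sigma$ at 1~TeV. The discovery reach is thus doubled even for the least favorable $\bar\xi$ and $v$. For scenario (2) the least favorable case is weaker than the rescaled $3b$ result, and (\ref{bound1}) with the actual $v$ should be used.

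\begin{table}[htb]
\centering
\begin{tabular}{lcccccc}
\hline
Scenario&Bound&1.5 TeV&2 TeV&2.5 TeV&3 TeV&4 TeV\\
\hline\hline
(2)&(\ref{bound2})&12&7.7&4.8&3.1&1.1\\
(3)&(\ref{bound2})&10&6.4&4.0&2.6&0.9\\
(4)&(\ref{bound2})&9.0&5.6&3.5&2.3&0.8\\
\hline
(5), $\kappa=1$&(\ref{bound1})&4.9&3.1&2.0&1.3&0.5\\
(5), $\kappa=2$&(\ref{bound1})&18&11&7.2&4.7&1.7\\
(5), $\kappa=4$&(\ref{bound1})&53&34&21&14&5.0\\
\hline
\end{tabular}
\caption{Parton-level lower bounds on $S/\sqrt B$ for 3000~fb$^{-1}$.}
\label{high}
\end{table}

Scenario (5) allows a comparison with four-top searches. The $2\sigma$ sensitivity extends to 2.5~TeV for $\kappa=1$, beyond 3~TeV for $\kappa=2$, and beyond 4~TeV for $\kappa=4$. For $\kappa=4$ and $M=4$~TeV, the contact-interaction formula (2.16) of Ref.~\cite{DFM} gives a four-top excess of about 1.2~fb, not counting on-shell production. The conventional four-top analysis extrapolated to 3000~fb$^{-1}$ is sensitive to about 10~fb \cite{DFM,Boost}. The boosted strategy of Ref.~\cite{Boost} is much more sensitive and would reach further for a vector than for a scalar. We know of no such projection for the vector octet and make no comparison with it.

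The inequalities of Sec.~3 hold within the stated leading-order approximation. The numbers in the tables are estimates and are not experimental limits. They omit systematic errors, non-top backgrounds, radiative corrections and the look-elsewhere effect. They also omit corrections of higher order in $\gamma$ and $\delta$, which are enhanced by the steep fall of the spectrum.

Some of these effects can be included by rescaling. If the background is larger by a factor $K$ at fixed signal, $Z$ is divided by $\sqrt K$. The next-to-leading order correction to the $t\bar t$ spectrum corresponds to $K\simeq2$ \cite{FPY}. Even for $K=4$, scenarios (2)--(4) stay above $2.7\sigma$ at 2~TeV, and scenario (5) with $\kappa=4$ stays near $7\sigma$ at 3~TeV. If the analyzing power of $z$ is diluted by some factor, the bound (\ref{bound2}) decreases by at most that factor. The bound for scenario (5) does not use $z$.

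\section{Summary}

We studied inclusive top-pair production in the presence of a KK gluon without tree-level couplings to the light quarks. Unitarity forces a mixing with the gluon, whose absorptive part acts as an imaginary coupling $-i\alpha_s\Sigma_1/12$ to every light quark. Near the resonance this is a leading-order effect. It produces a dip in $q\bar q\to t\bar t$, competes with $b\bar b$ fusion, and can reverse the sign of the signal predicted at tree level.

The polarized cross sections obey the sum rule (\ref{sumrule}). As a consequence, if $\Sigma_1\ne0$ and the two top couplings are nonzero and different, no value of the light-quark couplings or of the $b$-quark density can hide the resonance. The significance is then bounded from below by (\ref{bound2}).

In our parton-level estimate, the two scenarios which were out of reach of the $3b$ channel exceed $5\sigma$ at 1.3~TeV with 100~fb$^{-1}$, and at 2~TeV with 3000~fb$^{-1}$. For a strongly coupled top-philic octet the reach is about 4~TeV. These values remain to be confirmed by a detector-level study. Such a study can reweight existing $q\bar q\to t\bar t$ samples by the factor $|F_{ij}|^2$ in (\ref{F}), provided that the fit allows a negative signal.

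\end{document}
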